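# Stability of the confined IPM equation from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Castro, Córdoba and Lear that the linear stratification is asymptotically stable for the incompressible porous media (IPM) equation in a periodic channel. The proof estimates a single Sobolev norm in which each horizontal derivative carries a factor of order $\sqrt{1+t}$. Global existence and the optimal decay rate are both read off from this bound. The argument works in $H^s$ for every real $s>2$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T\times[0,2]$. The confined IPM equation is

$$
\partial_t\varrho+u\cdot\nabla\varrho=0,\qquad u=-\nabla p-(0,\varrho),\qquad \nabla\cdot u=0,\qquad u_2|_{\partial\Omega}=0. \tag{1}
$$

We have translated the channel $\mathbb T\times[-1,1]$ of [CCL]. This changes the steady state $-y$ by a constant, which is absorbed in the pressure.

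Write $\varrho=-y+\rho$. Let $\tilde\rho$ be the average of $\rho$ in $x$, and let $\bar\rho=\rho-\tilde\rho$.

Let $X^s$ be the space of real functions on $\Omega$ whose odd extension in $y$ belongs to $H^s(\mathbb T\times\mathbb R/4\mathbb Z)$. For an integer $k$ this is exactly the space of [CCL]:

$$
X^k=\{f\in H^k(\Omega):\ \partial_y^jf|_{\partial\Omega}=0\text{ for all even }j<k\}.
$$

Indeed, the extension of $f\in H^k(\Omega)$ is in $H^k$ if and only if the traces of $\partial_y^jf$, $j<k$, match across the walls. For odd $j$ they always match, and for even $j$ they match exactly when they vanish.

We identify $f$ with its extension and write

$$
f=\sum_{\xi\in\Gamma}\hat f_\xi\, e^{i(\xi_1x+\xi_2y)},\qquad \Gamma=\mathbb Z\times\tfrac\pi2(\mathbb Z\setminus\{0\}),\qquad \|f\|_{H^s}^2=\sum_{\xi\in\Gamma}(1+|\xi|^{2s})|\hat f_\xi|^2 .
$$

For integer $s$ the last expression is $\|f\|_{L^2(\Omega)}^2+\|\nabla^sf\|_{L^2(\Omega)}^2$, with the measure of $\Omega$ normalized to one.

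**Theorem 1.** *Let $s>2$ be real. There are $\varepsilon_0,C>0$, depending only on $s$, with the following property. If $\rho_0\in X^s$ and $\|\rho_0\|_{H^s}\le\varepsilon\le\varepsilon_0$, then (1) with initial density $\varrho_0=-y+\rho_0$ has a unique global solution with $\rho\in C([0,\infty);X^s)$. For all $t\ge0$ it satisfies the following.*

*(a) Stability:*

$$\|\rho(t)\|_{H^s}\le C\varepsilon,\qquad \|\tilde\rho(t)\|_{H^s}\le2\varepsilon .$$

*(b) Decay:*

$$
\begin{aligned}
\|\bar\rho(t)\|_{H^r}&\le C\varepsilon(1+t)^{-(s-r)/2}, &&0\le r\le s,\\
\|u(t)\|_{H^r}&\le C\varepsilon(1+t)^{-(s-r+1)/2}, &&1\le r\le s,\\
\|u_2(t)\|_{H^r}&\le C\varepsilon(1+t)^{-(s-r+2)/2}, &&2\le r\le s.
\end{aligned}
$$

*(c) Convergence: if $\varrho_0^*$ is the nonincreasing function of $y$ equimeasurable with $\varrho_0$, then*

$$\|\varrho(t)-\varrho_0^*\|_{H^r}\le C\varepsilon(1+t)^{-(s-r)/2},\qquad 0\le r\le s.$$

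The main theorem of [CCL] (Theorem 5.1 and its version in the introduction there) concerns integers $\gamma>4$ and $\kappa\ge5+\gamma$. For data of small size $\varepsilon$ in $X^\kappa$, it asserts global existence, the bound $\|\tilde\rho\|_{H^\kappa}\le2\varepsilon$, and $\|\bar\rho\|_{H^3}+\|u\|_{H^3}\lesssim\varepsilon(1+t)^{-\gamma/4}$. All of this follows from Theorem 1 with $s=\kappa$ and $r=3$, because $(\kappa-3)/2>\gamma/4$.

The rates in (b) are optimal for the linearized equation, as the modes with $\xi_1=1$ and $\xi_2\approx\sqrt t$ show. Kiselev and Yao [KY] proved instability for perturbations that are small only in $H^s$ with $s<2$.

### Previous proofs

Elgindi [E] proved the first stability theorems, on $\mathbb R^2$ and $\mathbb T^2$, for $s\ge20$. He observed that the $H^s$ energy estimate closes once $\|\nabla u_2\|_{L^\infty}$ is integrable in time. The known proofs in the channel combine such an estimate with a second argument that supplies the integrability.

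- **Castro, Córdoba and Lear** [CCL] treat integers $s\ge10$. They prove decay for a variable-coefficient linearization, and then use Duhamel's formula and a bootstrap.
- **Jo and Kim** [JK] treat integers $s\ge4$ in the channel, and obtain the rates in (b) for all $0\le r\le s$. They bound $\int\|u_2\|_{W^{1,\infty}}\,dt$ by Duhamel's formula in Fourier variables, and prove decay separately. See [BCP] for a related result on $\mathbb R^2$.
- **Park** [P] treats data in $H_0^s$ for integers $s\ge3$, and obtains (c) in $L^2$. He uses the potential energy, its first two time derivatives, a parametrization of level sets, and time-averaged decay estimates.
- **Bianchini, Jo, Park and Wang** [BJPW] extended Park's method to real $s>2$ and general decreasing profiles on $\mathbb T\times\mathbb R$. **Banihashemi, Mohammadkhani and Nguyen** [BMN] treated such profiles in the channel, under boundary compatibility conditions, for integers $s\ge3$. They state the case of real $s>2$ in the channel as open.

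On $\mathbb R^2$, the range $s>2$ was recently reached by Bianchini, Crin-Barat, Shou and Wang [BCSW], using isopycnal coordinates and anisotropic Besov spaces, and by Li and Li [LL]. Li and Li avoid the time integrability of $\nabla u_2$ by inserting the solution-dependent weight $(1-\partial_y\rho)^{-2s}$ in the energy. They expand this weight in a power series and estimate multilinear terms of every order. Their theorem gives convergence without a rate.

### What is new

We estimate only the quadratic quantity

$$
E(t)=\big\||\partial_y|^s\rho\big\|_{L^2}^2+\Big(1+\frac t{2s}\Big)^{s}\big\||\partial_x|^s\rho\big\|_{L^2}^2 ,
$$

and show that, while it is small,

$$
E'\lesssim(1+t)^{1-s}E^2 .
$$

The coefficient is integrable for $s>2$, so $E$ stays small. A bound on $E$ is already a decay estimate, so the second argument of the earlier proofs is no longer needed.

The nonlinear term is handled by one pointwise inequality with two cases, followed by Cauchy–Schwarz. We use no semigroup estimate, Duhamel formula, potential energy, change of coordinates or commutator theorem. Since the estimate applies directly to Galerkin approximations, we also need no local existence theorem or blow-up criterion.

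The main contribution is this proof. The statement also appears to be new in the channel for non-integer $s$, and it answers the question of [BMN] for the linear profile. We do not treat general profiles.

Time-dependent Fourier weights are a familiar tool; see for example [S, BM]. The splitting of the nonlinear term into an absorbable part and a part involving $u_2$ follows Elgindi's observation. The identification of the limit in (c) comes from [DGL, P].

## 2. The equation on the torus and the weight

From now on, implicit constants depend only on $s$. Put

$$\sigma_\xi=\frac{|\xi_1|}{|\xi|}.$$

We shall solve, on the torus $\mathbb T\times\mathbb R/4\mathbb Z$ and for $\rho$ real and odd in $y$,

$$
\partial_t\rho+u\cdot\nabla\rho=u_2,\qquad \hat u_\xi=\frac{\xi_1}{|\xi|^2}(\xi_2,-\xi_1)\,\hat\rho_\xi . \tag{2}
$$

Here $u$ is divergence free, $u_1$ is even in $y$, and $u_2$ is odd. Hence $u_2$ vanishes at $y=0$ and $y=2$, and $u\cdot\nabla\rho$ is odd. The field $u+(0,\rho)$ is a gradient, since its Fourier coefficients are $\xi\,\xi_2|\xi|^{-2}\hat\rho_\xi$. The field $(0,-y)$ is also a gradient on $\Omega$. Thus a solution of (2) gives a solution $\varrho=-y+\rho$ of (1). Note that

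$$
|\hat u_\xi|=\sigma_\xi|\hat\rho_\xi|,\qquad (\hat u_2)_\xi=-\sigma_\xi^2\hat\rho_\xi . \tag{3}
$$

For a parameter $\tau\ge1$, define

$$
w_\xi=\big(|\tau\xi_1|^{2s}+|\xi_2|^{2s}\big)^{1/(2s)},\qquad
E=\sum_\xi w_\xi^{2s}|\hat\rho_\xi|^2,\qquad
D=\sum_\xi\sigma_\xi^2w_\xi^{2s}|\hat\rho_\xi|^2 .
$$

The map $\xi\mapsto w_\xi$ is a norm on $\mathbb R^2$, and

$$
\tau|\xi_1|\le w_\xi,\qquad |\xi|\le\sqrt2\,w_\xi . \tag{4}
$$

## 3. The nonlinear term

All triple sums below run over $\xi,\eta,\zeta\in\Gamma$ with $\xi+\eta+\zeta=0$.

**Lemma 2.** *There is $C_0=C_0(s)$ such that, for all $\tau\ge1$ and $\rho\in X^s$,*

$$
S:=\sum|\hat u_\xi\cdot\eta|\,\big|w_\zeta^{2s}-w_\eta^{2s}\big|\,|\hat\rho_\eta|\,|\hat\rho_\zeta|
\ \le\ C_0\big(E^{1/2}D+\tau^{1-s}D^{1/2}E\big).
$$

*Proof.* Let $a_\xi=w_\xi^s|\hat\rho_\xi|$ and $d_\xi=\sigma_\xi a_\xi$, so that $\|a\|_{\ell^2}^2=E$ and $\|d\|_{\ell^2}^2=D$. Writing $\xi\times\eta=\xi_1\eta_2-\xi_2\eta_1$, we have

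$$
S=\sum K\,d_\xi a_\eta a_\zeta,\qquad
K=\frac{|\xi\times\eta|}{|\xi|}\cdot\frac{|w_\zeta^{2s}-w_\eta^{2s}|}{(w_\xi w_\eta w_\zeta)^s}.
$$

We claim that

$$
K\lesssim\sigma_\xi w_\xi^{1-s}+(\sigma_\eta+\sigma_\zeta)\,\mu^{1-s},\qquad \mu=\min(|\xi|,|\eta|,|\zeta|). \tag{5}
$$

We use two elementary facts:

$$
|\xi\times\eta|=|\xi\times\zeta|=|\eta\times\zeta|,\qquad
|\alpha\times\beta|\le|\alpha||\beta|(\sigma_\alpha+\sigma_\beta)\quad(\alpha,\beta\in\Gamma).
$$

Both sides of (5) are symmetric in $\eta$ and $\zeta$, so we may assume $w_\eta\le w_\zeta$. The triangle inequality gives $w_\zeta\le w_\xi+w_\eta$.

*Case 1: $w_\xi\le w_\eta$.* Then $w_\zeta\le2w_\eta$, and the mean value theorem gives

$$w_\zeta^{2s}-w_\eta^{2s}\le2s\,w_\xi w_\zeta^{2s-1}\lesssim w_\xi w_\eta^{s-1}w_\zeta^s.$$

Hence, by (4),

$$
K\lesssim(\sigma_\xi+\sigma_\eta)\frac{|\eta|}{w_\eta}\,w_\xi^{1-s}\lesssim\sigma_\xi w_\xi^{1-s}+\sigma_\eta\,\mu^{1-s}.
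$$

*Case 2: $w_\eta<w_\xi$.* Then $w_\zeta\le2w_\xi$, so the second factor of $K$ is at most $2^sw_\eta^{-s}\lesssim|\eta|^{-s}$. Using $|\xi\times\eta|=|\eta\times\zeta|$ and $|\zeta|\le|\xi|+|\eta|$, we get

$$
K\lesssim(\sigma_\eta+\sigma_\zeta)\frac{|\eta|^{1-s}|\zeta|}{|\xi|}
\le(\sigma_\eta+\sigma_\zeta)\Big(|\eta|^{1-s}+\frac{|\eta|^{2-s}}{|\xi|}\Big)
\le2(\sigma_\eta+\sigma_\zeta)\,\mu^{1-s}.
$$

This proves (5). It follows that

$$
S\lesssim\sum\sigma_\xi w_\xi^{1-s}\,d_\xi a_\eta a_\zeta+\sum\big(|\xi|^{1-s}+|\eta|^{1-s}+|\zeta|^{1-s}\big)\,d_\xi\,(d_\eta a_\zeta+a_\eta d_\zeta). \tag{6}
$$

For nonnegative sequences, two applications of Cauchy–Schwarz give

$$
\sum m_\xi f_\xi g_\eta h_\zeta\le\|m\|_{\ell^2}\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2},
$$

and the same holds with $m_\eta$ or $m_\zeta$ in place of $m_\xi$. Since $s>2$, the sequence $|\xi|^{1-s}$ is in $\ell^2(\Gamma)$. So the second sum in (6) is $\lesssim E^{1/2}D$.

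For the first sum, recall that $\sigma_\xi=0$ when $\xi_1=0$. By (4), and by comparing the sum over $\xi_2$ with an integral,

$$
\sum_\xi\sigma_\xi^2w_\xi^{2-2s}
\le\sum_{\xi_1\ne0}|\tau\xi_1|^{2-2s}\sum_{\xi_2}\frac{\xi_1^2}{\xi_1^2+\xi_2^2}
\le2\tau^{2-2s}\sum_{\xi_1\ne0}|\xi_1|^{3-2s}\lesssim\tau^{2-2s},
$$

again because $s>2$. So the first sum in (6) is $\lesssim\tau^{1-s}D^{1/2}E$. ∎

## 4. Proof of Theorem 1

### Step 1. The energy estimate

We may assume $\varepsilon>0$. Let $P_n$ be the projection onto frequencies $|\xi|\le n$, and consider

$$
\partial_t\rho^n+P_n(u^n\cdot\nabla\rho^n)=u_2^n,\qquad\rho^n(0)=P_n\rho_0,
$$

where $u^n$ is obtained from $\rho^n$ as in (2). This is an ODE on the finite-dimensional space of real trigonometric polynomials that are odd in $y$ and have frequencies $|\xi|\le n$. We drop the index $n$ in this step.

Choose

$$\tau=\Big(1+\frac t{2s}\Big)^{1/2}.$$

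Then $E(0)\le\varepsilon^2$. By (4), the growth of the weight is controlled by the damping:

$$
\partial_tw_\xi^{2s}=\tfrac12\xi_1^2|\tau\xi_1|^{2s-2}\le\tfrac12\xi_1^2w_\xi^{2s-2}\le\sigma_\xi^2w_\xi^{2s}.
$$

The equation and (3) give

$$
E'=\sum_\xi(\partial_tw_\xi^{2s})|\hat\rho_\xi|^2-2D-2i\sum(\hat u_\xi\cdot\eta)\,w_\zeta^{2s}\hat\rho_\eta\hat\rho_\zeta . \tag{7}
$$

The projection does not appear because $\hat\rho_\zeta=0$ for $|\zeta|>n$.

Since $\hat u_\xi\cdot\xi=0$, we have $\hat u_\xi\cdot\zeta=-\hat u_\xi\cdot\eta$. Exchanging $\eta$ and $\zeta$, we may therefore replace $2w_\zeta^{2s}$ by $w_\zeta^{2s}-w_\eta^{2s}$ in the last term of (7). Thus $E'\le-D+S$. By Lemma 2 and Young's inequality,

$$
E'\le-\big(\tfrac12-C_0E^{1/2}\big)D+\tfrac12C_0^2\,\tau^{2-2s}E^2 .
$$

Take $\varepsilon_0^2\le(s-2)/(8sC_0^2)$. As long as $E\le2\varepsilon^2$, the first term on the right is nonpositive. Since $\int_0^\infty\tau^{2-2s}\,dt=2s/(s-2)$, we then have

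$$
E(t)\le\varepsilon^2+\frac{4sC_0^2}{s-2}\,\varepsilon^4\le\tfrac32\varepsilon^2 .
$$

By continuity, $E$ never reaches $2\varepsilon^2$. So the solution of the ODE is global, and

$$
E(t)\le2\varepsilon^2\qquad\text{for all }t\ge0. \tag{8}
$$

### Step 2. Existence, uniqueness and continuity

This step is routine.

*Existence.* By (4) and (8), $\rho^n$ is bounded in $H^s$, uniformly in $n$ and $t$. Since $H^{s-1}$ is an algebra, $\partial_t\rho^n$ is bounded in $H^{s-1}$. By the Arzelà–Ascoli theorem and interpolation, a subsequence converges in $C([0,T];H^r)$ for all $T<\infty$ and $r<s$. Taking $r>2$ shows that the limit $\rho$ is a $C^1$ solution of (2) with datum $\rho_0$. It satisfies (8) by Fatou's lemma.

*Uniqueness.* Let $\theta$ and $v$ be the differences of the densities and velocities of two $C^1$ solutions of (1) with the same datum. Testing Darcy's law with $v$ gives $\|v\|_{L^2}\le\|\theta\|_{L^2}$. If $\varrho$ is one of the two densities, then

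$$
\frac d{dt}\|\theta\|_{L^2}^2=-2\int_\Omega\theta\,v\cdot\nabla\varrho\le2\|\nabla\varrho\|_{L^\infty}\|\theta\|_{L^2}^2 .
$$

Gronwall's inequality gives $\theta=0$.

*Continuity in $H^s$.* The solution is bounded in $H^s$ and continuous in $L^2$, hence weakly continuous in $H^s$. In this paragraph only, fix $\tau=1$. Then $E^{1/2}$ is an equivalent Hilbert norm on $X^s$, and it suffices to show that $E$ is continuous in time.

Let $E_R=\sum_\xi\min(w_\xi^{2s},R)|\hat\rho_\xi|^2$. The computation (7) and its symmetrization apply to this bounded weight; the sums converge absolutely because $\sum_\eta|\eta||\hat\rho_\eta|<\infty$. Truncation does not increase $|w_\zeta^{2s}-w_\eta^{2s}|$, so Lemma 2 gives $|E_R'|\le2D+S\lesssim\varepsilon^2$ uniformly in $R$. Letting $R\to\infty$ shows that $E$ is Lipschitz in time.

### Step 3. Proof of (a) and (b)

Both statements are contained in (8). The bound $\|\rho\|_{H^s}\lesssim\varepsilon$ follows from (4).

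The modes of $\tilde\rho$ have $\xi_1=0$. For them $w_\xi=|\xi|\ge1$, so

$$\|\tilde\rho\|_{H^s}^2\le2E\le4\varepsilon^2 .$$

The modes of $\bar\rho$ and $u$ have $|\xi_1|\ge1$, so $w_\xi\ge\tau$. For $0\le j\le r\le s$, (4) then gives

$$
\sigma_\xi^j|\xi|^r=|\xi_1|^j|\xi|^{r-j}\lesssim\tau^{-j}w_\xi^r\le\tau^{-(s-r+j)}w_\xi^s .
$$

By (3) and (8), the cases $j=0,1,2$ are the three estimates in (b).

This completes the proof of the theorem of [CCL]. The constant $2$ in (a) does not depend on how mixed derivatives are counted in the Sobolev norm, because neither $E(0)$ nor $\|\tilde\rho\|_{H^s}$ involves any.

### Step 4. Proof of (c)

For a bounded function $f$ on $\Omega$, let $f^*$ be the nonincreasing function of $y$ equimeasurable with $f$. The classical Hardy–Littlewood inequality $\int fg\le\int f^*g^*$ [HLP, Chapter X] gives

$$\|f^*-g^*\|_{L^2}\le\|f-g\|_{L^2}.$$

The flow of $u$ preserves $\Omega$ and its measure, so $\varrho(t)^*=\varrho_0^*$. For $\varepsilon_0$ small, (a) shows that $\tilde\varrho=-y+\tilde\rho$ is decreasing in $y$, so $\tilde\varrho^{\,*}=\tilde\varrho$. Therefore

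$$
\|\varrho_0^*-\tilde\varrho(t)\|_{L^2}\le\|\varrho(t)-\tilde\varrho(t)\|_{L^2}=\|\bar\rho(t)\|_{L^2},
$$

and so $\|\varrho(t)-\varrho_0^*\|_{L^2}\le2\|\bar\rho(t)\|_{L^2}$. With (b), this is (c) for $r=0$.

In particular $\rho(t)\to\varrho_0^*+y$ in $L^2$. By (a) and Fatou's lemma, the limit lies in $X^s$ and has norm $\lesssim\varepsilon$. This gives (c) for $r=s$, and interpolation gives the remaining cases. ∎
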